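\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=\upshape(\roman*)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Uniformly branching trees of arbitrary valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonk and Meyer characterized the continuum self-similar tree up to quasisymmetric equivalence. Their theorem has since been extended to trees whose branch points all have the same finite valence. We allow mixed and infinite valence and do not require the tree to be doubling. This gives a complete quasisymmetric classification of homogeneous uniformly branching trees. We also characterize a canonical quasisymmetric model for every tree with dense branch points, finite valence, and finitely many orbits of triples of branch points. Finally, uniform branching and topology alone determine the quasisymmetric type of a quasiconformal tree exactly when all but finitely many branch points are triple points.
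\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

The quasisymmetric uniformization problem asks for intrinsic conditions under which a metric space is equivalent to a given model. A homeomorphism $f$ between metric spaces is a \emph{quasisymmetry} if, for some homeomorphism $\eta$ of $[0,\infty)$,
\[
|x-y|\le t|x-z|\quad\Longrightarrow\quad |f(x)-f(y)|\le\eta(t)|f(x)-f(z)|.
\]
For the interval the problem was solved by Tukia and V\"ais\"al\"a \cite{TV}. This paper is about trees.

A \emph{tree} is a compact, connected, locally connected metric space $T$ with more than one point, in which any two points $x,y$ are joined by a unique arc $[x,y]$. It has \emph{bounded turning} if $\diam[x,y]\lesssim|x-y|$, and is \emph{quasiconformal} if it is also doubling. The \emph{branches} of $p\in T$ are the closures of the components of $T\setminus\{p\}$. Their number is the \emph{valence} of $p$, and $p$ is a \emph{branch point} if the valence is at least $3$. We list the branches as $B_1(p),B_2(p),\dots$ so that their diameters $h_k(p)$ are non-increasing. The \emph{height} of a branch point is $H(p)=h_3(p)$.

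A set of branch points is \emph{uniformly relatively dense} if each arc $[x,y]$ with $x\ne y$ contains a point $p$ of the set with $H(p)\gtrsim|x-y|$. The branch points are \emph{uniformly relatively separated} if $|p-q|\gtrsim\min\{H(p),H(q)\}$ whenever $p\ne q$. A tree is \emph{uniformly branching} if its set of branch points has both properties.

Bonk and Meyer introduced these notions. They proved that the quasisymmetric images of the continuum self-similar tree (CSST) are exactly the trivalent uniformly branching quasiconformal trees \cite[Theorem~1.4]{BM}, and proposed the same problem for analogous trees $\cT_m$, $4\le m\le\infty$. Chrontsios-Garitsis, Ioannidis, and Vellis solved it for finite $m$ \cite[Theorem~1.9]{CIV}: all branch points must have valence $m$ and satisfy $h_m\asymp h_3$. Planar versions, and a catalog of models for trees of bounded valence, are given in \cite{IV}. These characterizations leave out trees with several valences and trees of infinite valence. The latter are never doubling if they have bounded turning (see \cite[Section~1]{CIV}), so we work in a larger class.

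\begin{definition}
A \emph{quasi-arc tree} is a tree of bounded turning whose arcs are doubling with a common constant.
\end{definition}

All quasiconformal trees and all geodesic trees are quasi-arc trees. The following invariant takes the place of the valence.

\begin{definition}[Profiles]
A \emph{profile} is a non-increasing sequence $\pi=(\pi_1,\pi_2,\dots)$ of positive numbers with $\pi_1=1$ that is finite or tends to $0$. The profile of a branch point $p$ is given by $\pi_k=h_{k+2}(p)/H(p)$. Profiles $\pi,\sigma$ are \emph{$L$-equivalent}, where $L\ge1$, if they have the same length and
\[
\pi_k/\pi_l\le(2\sigma_k/\sigma_l)^L,\qquad \sigma_k/\sigma_l\le(2\pi_k/\pi_l)^L\qquad\text{for all }k\le l.
\]
They are \emph{equivalent} if this holds for some $L$.
\end{definition}

Let $\cP$ be a finite non-empty set of pairwise inequivalent profiles. We define a geodesic tree $\cT(\cP)$ as follows. Generation $0$ consists of one segment of length $2$. Each segment of generation $n$, of length $2\ell$ say, is bisected, and new segments of lengths $\ell\pi_1,\ell\pi_2,\dots$ are attached at its midpoint. Here $\pi$ runs cyclically through $\cP$ as $n$ increases. The halves and the new segments form generation $n+1$. Then $\cT(\cP)$ is the completion of the union of all segments in the path metric. The single profiles $(1)$, $(1,\dots,1)$, and $(1,\frac12,\frac14,\dots)$ give the CSST, $\cT_m$, and $\cT_\infty$. The models with one profile also appear in \cite{CIV}.

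\begin{theorem}\label{t:model}
A metric space $T$ is quasisymmetrically equivalent to $\cT(\cP)$ if and only if it is a uniformly branching quasi-arc tree such that:
\begin{enumerate}
\item for some $L$, the profile of every branch point is $L$-equivalent to a member of $\cP$;
\item for each $\pi\in\cP$, the branch points with profile equivalent to $\pi$ are uniformly relatively dense.
\end{enumerate}
Two trees $\cT(\cP)$ and $\cT(\mathcal Q)$ are quasisymmetrically equivalent if and only if $\cP$ and $\mathcal Q$ represent the same equivalence classes of profiles.
\end{theorem}

For a single finite profile this gives the theorems of \cite{BM} and \cite{CIV}. Finite profiles of the same length are equivalent, so there is one model for each finite set of finite valences. In contrast, the profiles $\pi_k=2^{1-k^a}$, $a>0$, give continuum many inequivalent trees, all homeomorphic to $\cT_\infty$.

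\begin{cor}
A metric space is quasisymmetrically equivalent to $\cT_\infty$ if and only if it is a uniformly branching quasi-arc tree, every branch point has infinite valence, and there are $C,N$ such that $h_k(p)\le Ch_{k+1}(p)$ and $h_{k+N}(p)\le h_k(p)/2$ for all branch points $p$ and all $k\ge3$.
\end{cor}

\begin{proof}
The conditions on the branch points say precisely that all profiles are $L$-equivalent to $(1,\frac12,\frac14,\dots)$ for one $L$.
\end{proof}

The list of models is complete in the following sense. For distinct branch points $x,y$ let $T[x,y]$ be the closure of the component of $T\setminus\{x,y\}$ that contains $(x,y)$. We call it \emph{$\Lambda$-regular} if $\diam T[x,y]\le\Lambda\min\{H(x),H(y)\}$. The tree is \emph{homogeneous} if for each $\Lambda$ there is $\eta$ such that any two $\Lambda$-regular sets $T[x,y]$, $T[x',y']$ are related by an $\eta$-quasisymmetry taking $x,y$ to $x',y'$.

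\begin{theorem}\label{t:hom}
A uniformly branching quasi-arc tree is homogeneous if and only if it is quasisymmetrically equivalent to some $\cT(\cP)$.
\end{theorem}

Topologically, the trees $\cT(\cP)$ are generalized Wa\.zewski dendrites \cite{CD,DM}. To reach other topological types, we ask that every topological position of a branch point be occupied by a high one.

\begin{definition}[Uniform saturation]\label{d:sat}
A tree $T$ is \emph{uniformly saturated} if there is $c\in(0,1]$ with the following property. Let $x,y$ be branch points, possibly equal, and let $p$ be a branch point in a component $U$ of $T\setminus\{x,y\}$. Then some homeomorphism $g$ of $T$, equal to the identity outside $U$, satisfies
\[
H(g(p))\ge c\min\{H(x),H(y)\}.
\]
\end{definition}

No metric control on $g$ is required.

\begin{theorem}\label{t:approx}
Every homeomorphism between two uniformly branching, uniformly saturated quasi-arc trees is a uniform limit of quasisymmetries. In particular, two such trees are quasisymmetrically equivalent if and only if they are homeomorphic.
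\end{theorem}

We call a tree \emph{oligomorphic} if its branch points are dense and of finite valence, and its homeomorphism group has finitely many orbits on triples of branch points. The Wa\.zewski dendrites with finitely many finite valences are examples \cite[Section~6]{DM}. Another is obtained by attaching, by a leaf, a small copy of the CSST at each branch point of the CSST.

\begin{theorem}\label{t:olig}
Each oligomorphic tree $D$ is homeomorphic to a doubling geodesic tree $\cT_D$ with the following property: a metric space is quasisymmetrically equivalent to $\cT_D$ if and only if it is a uniformly branching, uniformly saturated quasi-arc tree homeomorphic to $D$. Conversely, every uniformly branching, uniformly saturated quasi-arc tree is oligomorphic.
\end{theorem}

One might hope that homeomorphic uniformly branching quasiconformal trees are always quasisymmetrically equivalent, as in the trivalent case. (A conjecture of this type for conformal dynamical systems is stated in \cite{LMM}.) This is false, and we determine exactly where it holds.

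\begin{theorem}\label{t:range}
Let $T$ be a uniformly branching quasiconformal tree. Then every uniformly branching quasiconformal tree homeomorphic to $T$ is quasisymmetrically equivalent to $T$ if and only if all but finitely many branch points of $T$ have valence $3$.
\end{theorem}

We now outline the proofs. In \cite{BM} and \cite{CIV} a subdivision of the tree is copied into the model. This relies on all branch points being interchangeable. We instead cut both trees into arcs, a device also used for embedding problems in \cite{DEV}, and match the branch points on corresponding arcs by a back-and-forth construction. Its qualitative form is the classical argument of Cantor and Skolem for colored dense orders (see \cite{Ro}).

There are two difficulties. First, each step forces cuts at points that are badly placed in the other tree, and this defect can accumulate. We show that $k$ forced cuts cost only $O(\log k)$ scales, so the defect contracts. Second, the maps on the arcs that meet at a branch point must change small scales in the same way, and at a point of infinite valence this change is dictated by the profiles. We therefore prescribe it in advance at every branch point.

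\subsection*{Organization of this paper}
Section~\ref{s:prelim} contains general facts about trees. Section~\ref{s:arcs} treats arcs and is the core of the paper. The maps on arcs are assembled in Section~\ref{s:spines}. Theorems~\ref{t:model} and~\ref{t:hom} are proved in Section~\ref{s:models}, Theorems~\ref{t:approx} and~\ref{t:olig} in Section~\ref{s:olig}, and Theorem~\ref{t:range} in Section~\ref{s:range}.

\subsection*{Notation}
Distances in all spaces are written $|x-y|$. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the constants in the hypotheses at hand, and $a\asymp b$ if $a\lesssim b\lesssim a$. The set of branch points of height at least $r$ is denoted by $V_r$.

\section{Trees and quasisymmetries}\label{s:prelim}

For the topology of trees see \cite[Section~3]{BT} and \cite[Section~3]{BM}. A tree has countably many branch points, and the diameters of the branches of a point tend to $0$ if there are infinitely many. If the branch points are dense, then they are dense in each arc.

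If $x$ is a branch point and $p\ne x$, then the branch of $p$ containing $x$ contains all but one of the branches of $x$. Hence
\begin{equation}\label{e:toward}
\text{the branch of $p$ containing $x$ has diameter at least $H(x)$.}
\end{equation}
The \emph{center} of $x,y,z$ is the common point of $[x,y]$, $[y,z]$, $[z,x]$. A set is \emph{center-closed} if it contains the centers of all its triples. If $W$ is a finite non-empty center-closed set of branch points, then each component $U$ of $T\setminus W$ has one or two boundary points and is a component of $T\setminus\partial U$. We call $\overline U$ a \emph{tile}. It is a branch or an \emph{edge-tile} $T[x,y]$. Branch points in $U$ have height at most $\diam U$.

By \eqref{e:toward} the sets $V_r$ are center-closed. In a uniformly branching tree they are finite, and the components of $T\setminus V_r$ have diameter $\lesssim r$. Moreover, each branch $B$ contains in its interior a branch point of height $\gtrsim\diam B$.

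On a tree of bounded turning, $\diam[x,y]$ is a metric that is bi-Lipschitz equivalent to the given one. Our hypotheses are invariant under this change, so we will assume
\begin{equation}\label{e:mono}
|x-y|=\diam[x,y]\quad\text{for all }x,y.
\end{equation}

\begin{lemma}\label{l:inv}
Let $f\colon S\to T$ be an $\eta$-quasisymmetry between trees of bounded turning, and let $p\in S$ be a branch point.
\begin{enumerate}
\item If $E$ is a continuum containing $p$, then each of the relations $H(p)\lesssim\diam E$ and $H(p)\gtrsim\diam E$ implies the same relation for $f(p)$ and $f(E)$.
\item The profiles of $p$ and $f(p)$ are $L$-equivalent with $L=L(\eta)$.
\item The map $f$ preserves the quasi-arc property, uniform relative separation, and uniform relative density of any set of branch points.
\end{enumerate}
\end{lemma}

\begin{proof}
For intersecting non-degenerate continua $E,F$ we have
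\[
\frac{\diam f(E)}{\diam f(F)}\le2\eta\Big(\frac{2\diam E}{\diam F}\Big).
\]
Applied to the branches of $p$, this gives $h_k(f(p))\asymp\diam f(B_k(p))$ for all $k$, as in \cite[Corollary~4.2]{BM}. Now (i) follows by comparing $E$ with $B_3(p)$. Since trees are connected, the distortion functions of $f$ and $f^{-1}$ may be taken of the form $C\max\{t^\beta,t^{1/\beta}\}$, and both maps are H\"older continuous \cite[Chapter~11]{He}. This gives (ii). Bounded turning and doubling are quantitatively invariant \cite{TV}, and the rest of (iii) follows from (i) applied to arcs.
\end{proof}

\begin{lemma}\label{l:arc}
Let $\Sigma,\Sigma'$ be arcwise connected subsets of quasi-arc trees. Let $z\mapsto z'$ be a bijection $\Sigma\to\Sigma'$ that maps each arc homeomorphically onto an arc. Suppose that
\begin{equation}\label{e:weak}
y\in[x,z]\ \text{ and }\ |x-y|\le|y-z|\quad\Longrightarrow\quad|x'-y'|\le C|y'-z'|.
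\end{equation}
Then the map extends to a quasisymmetry $\overline\Sigma\to\overline{\Sigma'}$, quantitatively.
\end{lemma}

\begin{proof}
Let $x,y,z$ lie on an arc with $|x-y|\le|y-z|$. If $x\in[y,z]$, then $|x'-y'|\le|y'-z'|$. If $z\in[x,y]$, then $|x-z|\le|z-y|$, and \eqref{e:weak} gives $|x'-y'|\le(C+1)|y'-z'|$. So the map is weakly quasisymmetric on each arc. Weak quasisymmetries between connected doubling spaces are quasisymmetries, quantitatively \cite[Theorem~10.19]{He}. Hence the map is an $\eta$-quasisymmetry on each arc, with a common $\eta$.

Now let $x,y,z\in\Sigma$ be arbitrary with $|x-y|\le t|y-z|$, and let $u$ be their center. Choose $v\in\{y,z\}$ with $|u-v|\ge|y-z|/2$. On the arcs $[y,z]$ and $[x,v]$ we obtain
\[
|y'-u'|\le\eta(t)|y'-z'|,\qquad|u'-x'|\le\eta(2t)|u'-v'|\le\eta(2t)|y'-z'|.
\]
So the map is a quasisymmetry. Quasisymmetries extend to completions \cite[Chapter~10]{He}.
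\end{proof}

A \emph{gauge} with constant $K$ is an increasing homeomorphism $\omega$ of $(0,\infty)$ such that $t^{1/K}\le\omega(ts)/\omega(s)\le t^K$ for $s>0$ and $t\ge1$. Its inverse is a gauge with the same constant.

\begin{lemma}\label{l:gauge}
If branch points $p,p'$ have $L$-equivalent profiles, then there is a gauge $\omega$ with $\omega(H(p))=H(p')$ and $\omega(h_k(p))\asymp h_k(p')$ for $k\ge3$. The constants depend only on $L$.
\end{lemma}

\begin{proof}
Write the profiles as $(2^{-a_k})$ and $(2^{-b_k})$. Put $k_0=1$, and let $k_{i+1}$ be the first index with $a_{k_{i+1}}\ge a_{k_i}+2L$, if there is one. Define $\phi\colon\mathbb R\to\mathbb R$ by $\phi(a_{k_i})=b_{k_i}$, interpolating linearly and continuing with slope $1$ outside the range of these points. By $L$-equivalence the slopes lie in $[1/(2L),2L]$ and $|\phi(a_k)-b_k|\le C(L)$ for all $k$. Set $\omega(2^{-t}H(p))=2^{-\phi(t)}H(p')$.
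\end{proof}

\section{Weighted arcs}\label{s:arcs}

Let $I=[a,b]$ be an oriented arc satisfying \eqref{e:mono}. Let $P\subset I$ be a set containing $a$ and $b$, with a \emph{weight} $w\colon P\to(0,\infty)$ and with a \emph{color} assigned to each point of $P\setminus\{a,b\}$. An \emph{isomorphism} between such arcs, or between subarcs with endpoints in the distinguished sets, is an orientation-preserving homeomorphism that preserves the distinguished sets and the colors of interior points. It need not preserve weights.

\begin{definition}
These data form a \emph{weighted arc} with constant $K\ge2$ if $I$ is $K$-doubling and the following conditions hold.
\begin{enumerate}[label=(W\arabic*)]
\item $\min\{w(p),w(q)\}\le K|p-q|$ for distinct $p,q\in P$.
\item Each open subarc $(x,y)$ contains $p\in P$ with $|x-y|\le Kw(p)$.
\item $w\le K|a-b|$ on $P$, and $|a-b|\le K\min\{w(a),w(b)\}$.
\item If $x,y,p\in P$ and $p\in(x,y)$, then some automorphism of $[x,y]$ takes $p$ to a point of weight at least $K^{-1}\min\{w(x),w(y)\}$.
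\end{enumerate}
\end{definition}

\begin{proposition}\label{p:arcs}
Let $(I,P,w)$ and $(I',P',w')$ be isomorphic weighted arcs with constant $K$. For each pair $(p,p')$ of corresponding endpoints, or of interior points of the same color, let $\omega_{p,p'}$ be a gauge with constant $K$ such that
\[
K^{-1}w'(p')\le\omega_{p,p'}(w(p))\le Kw'(p').
\]
Then there is an isomorphism $f\colon I\to I'$ such that for each $A\ge1$,
\begin{equation}\label{e:germ}
|f(z)-f(p)|\asymp\omega_{p,f(p)}(|z-p|)
\end{equation}
whenever $p\in P$ and $0<|z-p|\le Aw(p)$. The implicit constant depends only on $K$ and $A$.
\end{proposition}

\begin{proof}
The letter $C$ denotes constants depending only on $K$. Put $\alpha=\log_2K$.

\smallskip\emph{Step 1: Frames.}
A \emph{frame} is a subarc $J=[x,y]$ with $x,y\in P$, together with \emph{radii}
\[
0<r_x\le\min\{w(x),|x-y|\},\qquad0<r_y\le\min\{w(y),|x-y|\}.
\]
For $z\in J$ let $\rho(z)=\min\{r_x+|z-x|,\ r_y+|z-y|\}$. This function is $1$-Lipschitz. It satisfies $\rho(x)=r_x$, $\rho(y)=r_y$, and $\min\{r_x,r_y\}\le\rho\le2|x-y|$. The \emph{depth}, \emph{excess}, and \emph{net} of $J$ are
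\begin{gather*}
d(J)=\log\frac{|x-y|}{\min\{r_x,r_y\}},\qquad e(J)=\sup_{z\in P\cap(x,y)}\frac{w(z)}{\dist(z,\{x,y\})},\\
N(J)=\{p\in P\cap J:\ 4Kw(p)\ge\rho(p)\}.
\end{gather*}
The net contains $x$ and $y$, and $w\le e(J)\rho$ on $P\cap(x,y)$. We need three facts.

\smallskip
(a) \emph{We have $\#N(J)\le C(1+d(J))$.}

The net points with $s\le\rho<2s$ lie within distance $2s$ of $\{x,y\}$ and are $s/(4K^2)$-separated by (W1). By doubling there are at most $C$ of them. Sum over dyadic $s$.

\smallskip
(b) \emph{If $u,v$ are consecutive net points, in either order, then}
\[
\rho(u)/C\le|u-v|\le\rho(u)/3,\qquad|u-v|\le|x-y|/2,\qquad e([u,v])\le2K.
\]

By (W2) there is $p\in(u,v)$ with $|u-v|\le Kw(p)<\rho(p)/4$. This gives both upper bounds for $|u-v|$, and so $\frac23\rho(u)\le\rho\le\frac43\rho(u)$ on $[u,v]$. The lower bound now follows from (W1). For $z\in P\cap(u,v)$ we have $w(z)<\rho(z)/(4K)\le\frac43w(u)$, and hence $w(z)\le\frac43K|z-u|$ by (W1). The same holds for $v$.

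\smallskip
(c) \emph{Given $k\ge1$ points of $P\cap J$, some automorphism of $J$ takes all of them to points where $w\ge C^{-1}k^{-\alpha}\rho$.}

We fix the net pointwise and treat each arc $[u,v]$ between consecutive net points separately. If $(u,v)$ contains fewer than $2^j$ of the given points, then they can be moved to points of weight at least $K^{-j}\min\{w(u),w(v)\}$. Indeed, apply (W4) to the median point, and then use induction on $j$ in the two resulting subarcs. Take $j=\lfloor\log_2k\rfloor+1$ and use that $\rho$ is essentially constant on $[u,v]$.

\smallskip\emph{Step 2: Subdividing a pair of frames.}
Frames $J\subset I$ and $J'\subset I'$ are \emph{matched} if they are isomorphic and the radii at corresponding endpoints $p,p'$ satisfy $r_{p'}=\omega_{p,p'}(r_p)$. Let $m\ge2$ be a large number, to be fixed in terms of $K$. A matched pair is \emph{ready, with $J$ active}, if
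\begin{equation}\label{e:ready}
d(J)\le m,\qquad e(J)\le m^{\alpha+1},\qquad d(J')\le m/2,\qquad e(J')\le2K^3.
\end{equation}
Readiness with $J'$ active is defined symmetrically. We will cut a pair satisfying \eqref{e:ready} into pairs that are ready with the roles exchanged. Primed symbols refer to $J'$, and the constants $C$ remain independent of $m$.

By (a), $\#N(J)\le Cm$. By (c) applied in $J'$, we can choose an isomorphism $p\mapsto p'$ from $J$ onto $J'$ such that
\begin{equation}\label{e:placed}
w'(p')\ge\delta\rho'(p')\quad\text{for }p\in N(J),\qquad\text{where }\delta=C^{-1}m^{-\alpha}.
\end{equation}
Write $\omega_p=\omega_{p,p'}$. For an interior net point $p$, the bounds on the excess and \eqref{e:placed} show that $w(p)/\rho(p)$ and $w'(p')/\rho'(p')$ lie in $[m^{-C},m^C]$. Hence
\[
m^{-C}\le\omega_p(\rho(p))/\rho'(p')\le m^C.
\]
At the endpoints of $J$ this ratio equals $1$.

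Put $\theta=m^{-\alpha-1}$. For $p\in N(J)$ let $\tilde r_p$ be the largest number $r$ with $r\le\theta\rho(p)$ and $\omega_p(r)\le\theta\rho'(p')$, and let $\tilde r_{p'}=\omega_p(\tilde r_p)$. Then
\begin{equation}\label{e:radii}
m^{-C}\le\frac{\tilde r_p}{\rho(p)}\le\theta,\qquad m^{-C}\le\frac{\tilde r_{p'}}{\rho'(p')}\le\theta.
\end{equation}
For consecutive net points $u,v$ we give $[u,v]$ and $[u',v']$ these new radii. By (W1) and \eqref{e:placed}, $\min\{\rho'(u'),\rho'(v')\}\le K|u'-v'|/\delta$. Hence $\rho'(u')$ and $\rho'(v')$ are at most $(1+K/\delta)|u'-v'|$. Since $\theta/\delta=C/m$, this estimate, \eqref{e:placed}, and (b) show that $[u,v]$ and $[u',v']$ are matched frames when $m$ is large.

By (b) and \eqref{e:radii}, for large $m$,
\[
e([u,v])\le2K,\qquad d([u,v])\le C\log m\le m/2.
\]
Since $\rho'$ is bounded below by the smaller radius of $J'$,
\[
d([u',v'])\le d(J')+C\log m\le m.
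\]
Finally, let $z\in P'\cap(u',v')$. By (W1), either $w'(z)\le K|z-u'|$ or $w'(u')\le K|z-u'|$. In the second case \eqref{e:ready} and \eqref{e:placed} give
\[
w'(z)\le2K^3\big(\rho'(u')+|z-u'|\big)\le2K^3(K/\delta+1)|z-u'|.
\]
The same holds for $v'$. So $e([u',v'])\le Cm^\alpha\le m^{\alpha+1}$ for large $m$. The new pairs are therefore ready with $[u',v']$ active.

\smallskip\emph{Step 3: The map.}
By (W3) and the hypothesis on the gauges, $I$ and $I'$ can be made into matched frames of depth at most $C$. By (W1) and (W3) their excess is at most $K^3$. So they form a ready pair if $m$ is large. We now fix $m$, so that implicit constants may depend on it.

Iterating Step~2 gives corresponding nested partitions of $I$ and $I'$ into arcs of levels $n=0,1,\dots$, with the active side alternating. The two arcs of a given level that meet at a point have the same radius there. Indeed, this holds when the point first becomes a cut point, and afterwards the new radii at the point depend only on the old ones. All depths are at most $m$. So on both sides:
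\begin{itemize}
\item intersecting arcs of the same level have comparable diameters;
\item each arc has diameter comparable to that of its parent, by \eqref{e:radii};
\item diameters are at least halved in two steps, by (b).
\end{itemize}
A point $p\in P$ that is not in the net of an active frame $J$ containing it has $w(p)\le\diam J$. Hence every point of $P$, and likewise of $P'$, eventually becomes a cut point. The correspondence of cut points extends to an isomorphism $f\colon I\to I'$.

The partitions are quasi-visual subdivisions in the sense of \cite[Section~2]{BM}, and we recall why $f$ is then a quasisymmetry. For $z\ne z_1$ let $n$ be the last level at which these points lie in intersecting arcs. Then $[z,z_1]$ contains an arc of level $n+1$ that meets an arc of that level containing $z$. So $|z-z_1|$ is comparable to the diameter of an arc of level $n$ containing $z$. The same holds for the images, with the same $n$. On both sides these diameters decay in $n$ between two fixed geometric rates. Thus $f$ is an $\eta$-quasisymmetry with $\eta$ depending only on $K$.

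When $p$ first becomes a cut point, its radius is $\asymp w(p)$. At later levels the radii $r$ at $p$ tend to $0$ with bounded consecutive ratios. The arcs at $p$ have diameter $\asymp r$, and their images have diameter $\asymp\omega_{p,f(p)}(r)$. Given $z$ with $0<|z-p|\le Aw(p)$, choose a level at which $r\asymp|z-p|$. Then \eqref{e:germ} follows from quasisymmetry.
\end{proof}

\section{Constructing quasisymmetries of trees}\label{s:spines}

\begin{proposition}\label{p:glue}
Let $S$ and $T$ be uniformly branching quasi-arc trees.
\begin{enumerate}[label=\upshape(\Alph*)]
\item Suppose that both satisfy \textup{(i)} and \textup{(ii)} of Theorem~\ref{t:model} for the same $\cP$. Then they are quasisymmetrically equivalent. Moreover, for each $\Lambda$ there is $\eta$ such that any two $\Lambda$-regular tiles $S[x,y]$ and $T[x',y']$ are related by an $\eta$-quasisymmetry taking $x,y$ to $x',y'$.
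\item Suppose that both are uniformly saturated. Let $g\colon S\to T$ be a homeomorphism and $W\subset S$ a finite non-empty center-closed set of branch points. Then there is a quasisymmetry $f\colon S\to T$ with $f|W=g|W$ and $f(U)=g(U)$ for each component $U$ of $S\setminus W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the two cases together and leave the statement about tiles to the end. In case (B), $c$ is a saturation constant for both trees, and other constants may depend on $g$ and $W$.

In case (A), the \emph{color} of a branch point is the member of $\cP$ equivalent to its profile. For points $p\in S$, $p'\in T$ of the same color let $\omega_{p,p'}$ be given by Lemma~\ref{l:gauge}. In case (B) let $\omega_{p,p'}(t)=tH(p')/H(p)$. In that case Definition~\ref{d:sat} with $x=y$ shows that
\begin{equation}\label{e:growth}
\text{each branch of a branch point $x$ has diameter at least $cH(x)$.}
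\end{equation}

\smallskip\emph{Step 1: Limbs and spines.}
Choose roots $o\in S$ and $o'\in T$. In case (A) they are branch points of the same color, with heights comparable to the diameters of the trees. In case (B) we take $o\in W$ and $o'=g(o)$. The branches of the root are the \emph{limbs} of the first generation; we also call them the children at the root.

For each limb $B$, a branch of its \emph{base} $x$, we will choose a branch point $q\in B\setminus\{x\}$ as its \emph{tip}. The arc $[x,q]$ is the \emph{spine} of $B$. The \emph{children} at a point $p\in(x,q]$ are the branches of $p$ that meet the spine only in $p$. They are the limbs of the next generation. The limb $B$ is the union of its spine and these children.

Suppose that $\diam B\le\Lambda\min\{H(o),H(q)\}$ with $\Lambda\ge1$, and let $p\in(x,q]$ be a branch point. A branch of $p$ that is not a child contains $o$ or $q$. By \eqref{e:toward} its diameter is at least $\Lambda^{-1}\diam B\ge\Lambda^{-1}H(p)$. The children lie in $B$, and it follows that
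\begin{equation}\label{e:child}
\diam D\le\Lambda H(p)\quad\text{for each child $D$ at $p$.}
\end{equation}
Let $j\le2$ be the number of branches of $p$ that are not children. Then the diameter $s_k$ of the $k$-th largest child satisfies
\begin{equation}\label{e:sorted}
s_k\asymp\min\{h_{k+j}(p),H(p)\}.
\end{equation}
Indeed, $h_{k+j}(p)\le s_k\le\Lambda H(p)$, and $s_k=h_{k+j}(p)$ if $h_{k+j}(p)<H(p)/\Lambda$. These relations also hold at the root, with $j=0$.

\smallskip\emph{Step 2: Matching limbs.}
We inductively pair limbs $B\subset S$ and $B'\subset T$, with corresponding bases $x$ and $x'$, so that
\begin{equation}\label{e:pair}
\diam B\lesssim H(x),\quad\diam B'\lesssim H(x'),\quad\diam B'\asymp\omega_{x,x'}(\diam B).
\end{equation}
In case (B) we also require a homeomorphism $B\to B'$ taking $x$ to $x'$. The children at the roots are paired in order of size in case (A), and by $g$ in case (B). Then \eqref{e:pair} follows from \eqref{e:sorted} and Lemma~\ref{l:gauge}, or from \eqref{e:growth}.

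Given a pair, we need tips with
\begin{equation}\label{e:tips}
H(q)\gtrsim\diam B,\qquad H(q')\gtrsim\diam B',
\end{equation}
where the constants do not depend on the generation. In case (A), condition (ii) provides such tips of the same color.

In case (B), fix $\Lambda$ so large that every branch $B$ in either tree has an interior branch point of height at least $\Lambda^{-1}\diam B$, and so that $\diam S\le\Lambda H(p)$ and $\diam T\le\Lambda H(g(p))$ for $p\in W$. We maintain that one limb in each pair has diameter at most $\Lambda$ times the height of its base.

If $B\setminus\{x\}$ meets $W$, then by induction $x\in W$ and $B'=g(B)$. We choose $q\in W\cap B$ next to $x$, put $q'=g(q)$, and use the homeomorphism $g|B$. Since $W$ is center-closed, all points of $W\cap B$ other than $x$ lie in children at $q$.

Otherwise suppose, by symmetry, that $\diam B'\le\Lambda H(x')$. Choose $q$ with $\diam B\le\Lambda H(q)$. By saturation the homeomorphism $B\to B'$ can be chosen so that the image $q'$ of $q$ satisfies
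\[
H(q')\ge cH(x')\ge(c/\Lambda)\diam B'.
\]
So \eqref{e:child} holds with $\Lambda$ for the children in $B$ and with $\Lambda/c$ for those in $B'$. Our requirement is maintained, and the constants do not grow.

We now turn $[x,q]$ and $[x',q']$ into weighted arcs. The distinguished points are the branch points, with weight $\min\{H,\diam B\}$ on the first arc and $\min\{H,\diam B'\}$ on the second. The weight is the height except possibly at the base, where it is comparable to the diameter of the limb. Conditions (W1)--(W3) follow from uniform branching, \eqref{e:pair}, and \eqref{e:tips}.

In case (A), each of the finitely many colors is countable and dense in each arc. By the usual back-and-forth argument, any two subarcs bounded by branch points are isomorphic. Any two interior points of the same color are therefore related by an automorphism, and (ii) gives (W4).

In case (B), two interior points get the same color if their children can be paired by homeomorphisms that preserve the bases. The homeomorphism $B\to B'$ shows that the arcs are isomorphic, and (W4) follows from saturation.

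Let $f\colon[x,q]\to[x',q']$ be given by Proposition~\ref{p:arcs} with the gauges $\omega_{p,p'}$. In case (A) we pair the children at $p$ and $f(p)$ in order of size. In case (B) we pair them by homeomorphisms, using at the tip the homeomorphism $B\to B'$ chosen above. The new pairs satisfy \eqref{e:pair}, with constants that depend only on those in \eqref{e:tips}. This follows from \eqref{e:child} together with \eqref{e:sorted} and Lemma~\ref{l:gauge}, or together with \eqref{e:growth}. The induction is complete.

\smallskip\emph{Step 3: The map is a quasisymmetry.}
Let $\Sigma\subset S$ and $\Sigma'\subset T$ be the unions of all spines. The maps on the spines define a bijection $f\colon\Sigma\to\Sigma'$ that takes arcs homeomorphically onto arcs. Write $z'=f(z)$ and $\omega_p=\omega_{p,p'}$. The same gauge $\omega_p$ was used on all spines containing $p$.

A point outside $\Sigma$ lies in an infinite nested sequence of limbs. Their bases are distinct, so the heights of the bases tend to $0$. By \eqref{e:pair} so do the diameters of the limbs. Hence $\Sigma$ is dense in $S$, and likewise $\Sigma'$ is dense in $T$. By Lemma~\ref{l:arc} it remains to verify \eqref{e:weak}.

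For a branch point $p\in\Sigma$ let $\widehat H(p)$ be the maximum of $H(p)$ and the diameters of the children at $p$. Then $\widehat H\asymp H$, and
\begin{equation}\label{e:hat}
\widehat H(p)\le\widehat H(u)\quad\text{if $p$ lies in a child at $u$.}
\end{equation}
An arc in $\Sigma$ is a finite union of subarcs of spines. At an interior point $u$ where it changes spines, one of its two parts lies in a child at $u$.

Let $y\in[x,z]\subset\Sigma$ with $0<|x-y|\le|y-z|=s$. Choose $r\asymp s$ so that $(y,z)$ contains at least two points with $\widehat H\ge r$. Let $p_1,\dots,p_k$ be all points of $(x,z)$ with $\widehat H\ge r$, listed from $x$ to $z$. By separation and the doubling property of $[x,z]$, we have $|p_i-p_{i+1}|\asymp s$ and $k\lesssim1$.

By \eqref{e:hat}, each arc $[p_i,p_{i+1}]$ lies in a single spine. On that spine both endpoints have weight $\gtrsim s$. Applying \eqref{e:germ} at both endpoints gives
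\[
\omega_{p_i}(s)\asymp|p_i'-p_{i+1}'|\asymp\omega_{p_{i+1}}(s).
\]
All these quantities are therefore comparable to $\sigma=\omega_{p_1}(s)$. Hence
\[
|y'-z'|\gtrsim\sigma,\qquad|x'-y'|\lesssim|x'-p_1'|+\sigma,
\]
and we only need $|x'-p_1'|\lesssim\sigma$.

The arc from $p_1$ to $x$ first follows one spine up to a point $u\ne p_1$. By \eqref{e:germ} at $p_1$, we have $|p_1'-u'|\lesssim\sigma$. If $u=x$ we are done. Otherwise the arc changes spines at $u$, and $\widehat H(u)<r$. By \eqref{e:hat}, $p_1$ does not lie in a child at $u$, so $x$ does. Consequently $|u'-x'|\lesssim H(u')$. Since $H(u)\lesssim H(p_1)$, separation gives a point $v\in[u,p_1]$ with $|u-v|\asymp H(u)$. By \eqref{e:germ} at $u$,
\[
H(u')=\omega_u(H(u))\asymp|u'-v'|\le|u'-p_1'|\lesssim\sigma.
\]
This proves \eqref{e:weak}. So $f$ extends to a quasisymmetry $S\to T$. In case (B) it has the required behavior on $W$ and its complementary components by the choices in Step~2.

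Finally, consider $\Lambda$-regular tiles in case (A). Take $x,x'$ as the roots. Treat the tiles as the only limbs of the first generation, with tips $y,y'$ and no children at the tips. At both ends of the spines use the linear gauge that takes the diameter of the first tile to that of the second. Regularity gives \eqref{e:pair}, \eqref{e:tips}, and the bound by the height of the root used in Step~1. The rest of the proof is unchanged.
\end{proof}

\section{The trees $\cT(\cP)$}\label{s:models}

In the next lemma the profile used at each midpoint may be chosen arbitrarily.

\begin{lemma}\label{l:dyadic}
The bisection construction yields a uniformly branching geodesic tree. Its branch points are the midpoints. If the profile $\pi$ is used at the midpoint $p$ of a segment of length $2\ell$, then $h_{k+2}(p)\asymp\ell\pi_k$. Each arc $[x,y]$ contains a segment of length at least $|x-y|/12$.
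\end{lemma}

\begin{proof}
For a segment $s$ let $T_s$ be the closure of the union of its descendants. It lies within distance $|s|$ of $s$, where $|s|$ is the length of $s$. So $|s|\le\diam T_s\le3|s|$. Only finitely many segments are longer than a given positive number, and hence the completion is compact. It is a geodesic tree, and completion adds only leaves.

The midpoint $p$ of a segment $s$ of length $2\ell$ has two branches of diameter at least $\ell$. Its other branches have diameters in $[\ell\pi_k,3\ell\pi_k]$. Hence $\ell\pi_k\le h_{k+2}(p)\le3\ell\pi_k$. Every other midpoint of the same or an earlier generation is at distance at least $\ell$ from $p$. This gives uniform relative separation.

Let $s$ be the last segment with $[x,y]\subset T_s$. Its midpoint $v$ lies on $[x,y]$, and we may assume $|v-y|\ge|x-y|/2$. Let $t$ be the last descendant of $s$ that has $v$ as an endpoint and satisfies $y\in T_t$. Then $[v,y]$ contains the half of $t$ at $v$, whose length is at least $\frac16\diam T_t\ge\frac1{12}|x-y|$. The midpoint of this half gives uniform relative density.
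\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:model}]
By Lemma~\ref{l:dyadic}, $\cT(\cP)$ is a uniformly branching quasi-arc tree satisfying (i). Every profile in $\cP$ is used on each segment within $\#\cP$ generations, so (ii) holds too. By Lemma~\ref{l:inv} these properties pass to all quasisymmetric images. The converse is Proposition~\ref{p:glue}(A). The last statement of the theorem follows from the first and from Lemma~\ref{l:inv}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hom}]
If $T$ is quasisymmetrically equivalent to $\cT(\cP)$, then it is homogeneous by Theorem~\ref{t:model} and Proposition~\ref{p:glue}(A) with $S=T$.

Conversely, let $T$ be homogeneous. There is $\Lambda$ with the following two properties.

First, each arc $[u,v]$ contains points $x,y$ such that $T[x,y]$ is $\Lambda$-regular and $|x-y|\gtrsim|u-v|$. Take consecutive points of $V_r$ on the arc, for suitable $r\asymp|u-v|$.

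Second, each branch point $p$ lies on an arc $(x_1,x_2)$ such that $T[x_1,x_2]$ is $\Lambda$-regular and has diameter $\asymp H(p)$. To see this, choose $z_j\in B_j(p)$ with $|z_j-p|\ge H(p)/2$ for $j=1,2$. Then choose branch points $x_j\in(p,z_j)$ with $|x_j-p|\le\epsilon H(p)$ and $H(x_j)\gtrsim\epsilon H(p)$, where $\epsilon$ is small and fixed. By separation, each branch point $q\in(p,x_j)$ has $H(q)<H(p)/4$. Its branches towards $p$ and $z_j$ have diameter at least $H(p)/4$, so its other branches have diameter at most $H(q)$. The claim follows.

Let $p\in(x,y)$ be a branch point of a $\Lambda$-regular tile $T[x,y]$. As in \eqref{e:sorted}, the branches of $p$ off the arc have diameters $s_k\asymp h_{k+2}(p)$. So, by the proof of Lemma~\ref{l:inv}, the quasisymmetries in the definition of homogeneity preserve profiles of such points up to uniform equivalence. They also preserve the relation $H(p)\gtrsim\diam T[x,y]$.

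Fix one $\Lambda$-regular tile $T[x_0,y_0]$. By the second property, there is $r_0>0$ such that every profile in $T$ is uniformly equivalent to that of a point in the finite set $V_{r_0}\cap(x_0,y_0)$. By the first property, each of these finitely many classes is uniformly relatively dense. Now apply Theorem~\ref{t:model}.
\end{proof}

\section{Oligomorphic trees}\label{s:olig}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Let $g\colon S\to T$ be a homeomorphism, and apply Proposition~\ref{p:glue}(B) with $W=V_r$. The tiles of $W$ have diameter $\lesssim r$, and $g$ is uniformly continuous. So the resulting quasisymmetries converge uniformly to $g$ as $r\to0$.
\end{proof}

\begin{lemma}\label{l:sat}
Let $S$ be a uniformly branching, uniformly saturated quasi-arc tree. Then $S$ is oligomorphic, and each quasisymmetric image of $S$ is uniformly saturated.
\end{lemma}

\begin{proof}
By \eqref{e:growth} all valences are finite. Fix a branch point $o$ and consider a triple of branch points. Applying Definition~\ref{d:sat} three times, we move the first point into $V_{cH(o)}$, then the second into $V_{c^2H(o)}$ while fixing the first, and then the third into $V_{c^3H(o)}$ while fixing the other two. The last set is finite, so $S$ is oligomorphic.

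Let $f\colon S\to T$ be a quasisymmetry. By Lemma~\ref{l:inv}, $T$ is uniformly branching and satisfies \eqref{e:growth} with some constant. Let $x,y,p\in T$ be as in Definition~\ref{d:sat}, and put $r=\min\{H(x),H(y)\}$. We may assume $H(p)<r$. The component $U$ of $T\setminus V_r$ containing $p$ has diameter $\asymp r$; the lower bound comes from separation or from \eqref{e:growth}. Its boundary points thus have height $\gtrsim\diam U$, and by Lemma~\ref{l:inv}(i) the same is true for $f^{-1}(U)$. So a homeomorphism supported in $f^{-1}(U)$ moves $f^{-1}(p)$ to a point of height $\gtrsim\diam f^{-1}(U)$. Its conjugate by $f$ moves $p$ to a point of height $\gtrsim\diam U\gtrsim r$.
\end{proof}

We will use that a geodesic tree of bounded valence with uniformly relatively separated branch points is doubling \cite[Lemma~2.5]{CIV}.

\begin{proposition}\label{p:exist}
Every oligomorphic tree $D$ is homeomorphic to a doubling geodesic tree that is uniformly branching and uniformly saturated.
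\end{proposition}

\begin{proof}
Consider tiles of $D$ together with an ordering of their boundary points. Since $D$ is oligomorphic, they fall into finitely many homeomorphism types. For each tile, the homeomorphisms fixing the boundary points have finitely many orbits on the interior branch points.

For each type choose a representative $X$ and a finite set $A_X$ of interior branch points that meets every such orbit, with $A_X\cup\partial X$ center-closed. It cuts $X$ into finitely many tiles. If $X=D[x,y]$, then $A_X$ meets $(x,y)$.

Enumerate the branch points of $D$, and let $W_0$ consist of the first one. Given $W_n$, identify each of its tiles $Y$ with the representative $X$ of its type, and add the copy of $A_X$ to obtain $W_{n+1}$. Since $A_X$ meets every orbit, we can choose the identification so that this copy contains the first branch point in the interior of $Y$. The sets $W_n$ are then center-closed and exhaust the branch points. We call their tiles the tiles of level $n$.

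Give the tiles of level $0$ the size $1$. Suppose $Y$ has size $s(Y)$. If $Y=D[x,y]$, then the $k\ge2$ tiles of the next level along $[x,y]$ get size $s(Y)/k$. All other tiles of the next level in $Y$ get size $s(Y)/2$.

For an edge-tile $Y=D[x,y]$ declare the length of $[x,y]$ to be $s(Y)$. These assignments are additive, and so define the length of each arc between branch points. For arbitrary $x,y$ let the new distance be the supremum of the lengths of such arcs in $[x,y]$. Summing a geometric series shows that $\diam Y\asymp s(Y)$, and $s(Y)\le2^{-n}$ on level $n$. The distance is positive and additive along arcs. The tiles of level $n$ containing a point form a neighborhood of it in the old topology. So the identity is continuous from the old metric to the new one, and is a homeomorphism by compactness. The new metric is geodesic.

Let $p\in W_{n+1}\setminus W_n$ lie in the tile $Y$ of level $n$. Each branch of $p$ contains a tile of level $n+1$ in $Y$, and all but at most two branches lie in $Y$. So $H(p)\asymp s(Y)$. The other points of $W_{n+1}$ are at distance $\gtrsim s(Y)$ from $p$. This gives separation, and hence doubling.

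If an arc $[x,y]$ lies in no tile of level $0$, then it meets $W_0$. Otherwise let $Y$ be the last tile containing it. Then $(x,y)$ contains a cut point of the next level, of height $\asymp s(Y)\gtrsim|x-y|$. This gives density.

Finally, let $x,y,p$ be as in Definition~\ref{d:sat}, and put $r=\min\{H(x),H(y)\}$. Consider the finitely many tiles in our construction that contain $p$ in their interior. If none has diameter less than $r$, then $H(p)\gtrsim r$. Otherwise let $Y$ be the first that does. Then $s(Y)\gtrsim r$, and the interior of $Y$ contains neither $x$ nor $y$. A homeomorphism supported in this interior moves $p$ into the copy of $A_X$, where heights are $\asymp s(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:olig}]
Let $\cT_D$ be the tree from Proposition~\ref{p:exist}. The stated conditions are necessary by Lemmas~\ref{l:inv} and~\ref{l:sat}, and sufficient by Theorem~\ref{t:approx}. The last assertion is part of Lemma~\ref{l:sat}.
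\end{proof}

\section{Proof of Theorem~\ref{t:range}}\label{s:range}

We use the following result of Bonk and Tran \cite[Theorem~5.4]{BT}: any two trivalent trees with dense branch points are homeomorphic, and the homeomorphism can be prescribed on three leaves.

\subsection*{Finitely many points of higher valence}
Suppose that only finitely many branch points of $T$ have valence at least $4$. By Theorem~\ref{t:approx} it suffices to show that every such tree is uniformly saturated. Note that \eqref{e:growth} holds with some constant.

Given $x,y,p$, choose $r\asymp\min\{H(x),H(y)\}$ so that $V_r$ contains $x$, $y$, and all points of valence at least $4$. We may assume that $p$ is an interior point of a tile $Y$ of $V_r$. This tile is trivalent with dense branch points, and $\diam Y\gtrsim r$.

Consider the homeomorphisms of $Y$ that fix its boundary points. If $Y$ is a branch, they act transitively on the interior branch points. If $Y=T[u,v]$, there are two orbits, consisting of the branch points on and off $(u,v)$. Both facts follow by cutting $Y$ at a given branch point and at its projection to $[u,v]$, and applying the theorem of Bonk and Tran to the pieces.

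By density there is a point of height $\gtrsim r$ in the interior of $Y$, and it can be taken on $(u,v)$ in the second case. Its third branch then contains another point of height $\gtrsim r$. So every orbit contains such a point, as required.

\subsection*{Infinitely many points of higher valence}
Now suppose there are infinitely many points $p_1,p_2,\dots$ of valence at least $4$. Every quasiconformal tree is quasisymmetrically equivalent to a geodesic tree \cite[Theorem~1.2]{BM20}, so we may assume that $T$ is geodesic. Its valence is bounded. We will shrink the sets $D_n=B_4(p_n)\setminus\{p_n\}$.

If $q\in D_n$, then the branch of $q$ towards $p_n$ contains $B_1(p_n)\cup B_2(p_n)$. Since $T$ is geodesic, this branch is strictly larger than $D_n$, and so it is $B_1(q)$. It follows that the sets $D_n$ are pairwise nested or disjoint. As $\diam D_n\to0$, a point that is not a leaf lies in only finitely many of them. We may therefore number the points so that $p_n\in D_m$ implies $m<n$.

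For numbers $\epsilon_n\in(0,1)$ to be chosen, put
\[
\lambda(z)=\prod_{n:\,z\in D_n}\epsilon_n,\qquad d'(x,y)=\int_{[x,y]}\lambda\,ds.
\]
Then $T'=(T,d')$ is a geodesic tree, and the identity is a homeomorphism. We claim that the new heights satisfy
\begin{equation}\label{e:newH}
H'(q)\asymp\lambda(q)H(q),
\end{equation}
with a constant independent of the $\epsilon_n$.

The upper bound holds because $\lambda\le\lambda(q)$ on $B_k(q)$ for $k\ge2$. For the lower bound let $k\le3$, and choose $z\in B_k(q)$ with $|z-q|\ge H(q)/2$. Suppose that $[q,z]$ enters a set $D_n$ at a point $p_n$ with $|p_n-q|\le\epsilon H(q)$. Then $p_n\ne q$, because $k\le3$. For small $\epsilon$, separation gives $\diam D_n\le H(p_n)\lesssim\epsilon H(q)$. This contradicts $z\in D_n$ if $\epsilon$ is small enough. So $\lambda\ge\lambda(q)$ on an initial part of $[q,z]$ of length $\asymp H(q)$, and \eqref{e:newH} follows.

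If $D_n$ is the smallest of our sets that contains a branch point $q$, then $H(q)\le H(p_n)$, and so
\begin{equation}\label{e:exit}
d'(q,p_n)=\lambda(q)|q-p_n|\gtrsim\lambda(q)H(q).
\end{equation}
Consider two distinct branch points. If they lie in the same sets $D_n$, then $\lambda$ is constant on the arc between them. Otherwise this arc contains an arc $[q,p_n]$ as in \eqref{e:exit}, with $q$ one of the two points. In both cases \eqref{e:newH} gives uniform relative separation. In particular, $T'$ is doubling.

An arbitrary arc consists of a possibly degenerate piece on which $\lambda$ is maximal, followed on each side by pieces in nested sets $D_{n_1}\supset D_{n_2}\supset\cdots$. By \eqref{e:exit} with $q=p_{n_2}$, the part in $D_{n_2}$ has $d'$-length $\lesssim d'(p_{n_1},p_{n_2})$. So the arc has a subarc of comparable $d'$-length in whose interior $\lambda$ is constant. Density in $T$ and \eqref{e:newH} now give density in $T'$. Thus $T'$ is a uniformly branching quasiconformal tree.

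Let $\psi(r)>0$ be the minimum of $1/2$ and the diameters of all branches of points of $V_r$ in $T$. The number $t_n=\min\{1/2,\lambda(p_n)H(p_n)\}$ depends only on $\epsilon_1,\dots,\epsilon_{n-1}$, so we can set
\[
\epsilon_n=\psi(t_n^n)^n.
\]
Suppose that $f\colon T'\to T$ is a quasisymmetry. Then $f$ and $f^{-1}$ are H\"older continuous with some exponent $\beta>0$. By \eqref{e:newH}, $H(f(p_n))\gtrsim t_n^{1/\beta}$, and hence $H(f(p_n))\ge t_n^n$ for large $n$. All branches of $f(p_n)$ then have diameter at least $\psi(t_n^n)$. But
\[
\diam f(D_n)\lesssim\epsilon_n^\beta=\psi(t_n^n)^{\beta n},
\]
which is a contradiction for large $n$. \qed

\section{Concluding remarks and open problems}

The trees $T'$ in the last proof have very small fourth branches. This is not the only obstruction: in Theorem~\ref{t:approx}, saturation cannot be replaced by \eqref{e:growth}.

To see this, let $\tau\ge1$ and run the bisection construction on $[-1,1]$. Use the profile $(1,1)$ at the points $-2^{-k}$ and $2^{-\lfloor\tau k\rfloor}$, $k\ge1$, and the profile $(1)$ elsewhere. By Lemma~\ref{l:dyadic} we obtain a uniformly branching quasiconformal tree $X_\tau$ satisfying \eqref{e:growth}. Cutting at $0$ and at the points of valence $4$, and applying the theorem of Bonk and Tran to the pieces, shows that all $X_\tau$ are homeomorphic.

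A homeomorphism $X_\tau\to X_\sigma$ fixes $0$, and preserves or exchanges the two sequences of points of valence $4$, term by term. If it is a quasisymmetry, then comparing the images of $\pm2^{-\lfloor\tau k\rfloor}$ gives $\sigma=\tau$ or $\sigma\tau=1$. So the trees $X_\tau$ are pairwise quasisymmetrically inequivalent.

Our results do not give a complete list of invariants for all uniformly branching trees. They classify the homogeneous ones and the uniformly saturated ones, and these examples show that further invariants occur outside both classes. Random trees provide a natural next case, because they typically violate condition (ii) of Theorem~\ref{t:model}.

\begin{problem}
In the bisection construction, choose the profile $(1)$ or $(1,1)$ at each midpoint by an independent fair coin toss. Are two independent samples almost surely quasisymmetrically equivalent?
\end{problem}

\end{document}
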